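\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}
\newcommand{\br}{\mathbf r}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\e}{\varepsilon}
\newcommand{\form}[2]{\langle\!\langle #1,#2\rangle\!\rangle}

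\title[Entropy Solutions of Radiative Euler Equations]{Long-Time Behavior of Entropy Solutions towards Riemann Solutions for Radiative Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Riemann solutions are time-asymptotically stable for the one-dimensional radiative Euler equations in the class of bounded entropy solutions. The initial perturbation may be discontinuous and arbitrarily large in $L^2$. Every wave pattern is allowed, and the rarefaction waves may have any strength. The shocks and the contact discontinuity must be weak, with a threshold that depends only on the range of the solution and of the Riemann states.

For data with a small $L^2$ perturbation and small variation on unit intervals, a class which contains small Riemann data, we also construct a global entropy solution and show that its convergence is uniform in space. These results extend a theorem of Cheng and Eun, which treats small $H^2$ perturbations of a weak rarefaction--contact--shock pattern. The proof is a version of the method of $a$-contraction with shifts that uses no derivative of the fluid variables.
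\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In Lagrangian mass coordinates, a one-dimensional radiating gas is described by
\begin{equation}\label{main}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=0,\\
\big(c_v\theta+\frac{u^2}{2}\big)_t+(pu)_x+q_x=0,\\
-\big(\frac{q_x}{v}\big)_x+\alpha vq+\beta(\theta^4)_x=0.
\end{cases}
\end{equation}
The state $U=(v,u,\theta)\in\mathcal U\coloneqq\RR_+\times\RR\times\RR_+$ consists of the specific volume, the velocity and the temperature, and $q$ is the radiative heat flux. The constants $\alpha,\beta,R>0$ and $\gamma>1$ are fixed, $c_v=R/(\gamma-1)$, and the pressure and the entropy are
\[
p=\frac{R\theta}{v},\qquad s=R\log v+c_v\log\theta .
\]
In the conserved variables $V=(v,u,c_v\theta+u^2/2)$, the first three equations read
\begin{equation}\label{cons}
V_t+F(V)_x=-q_x\mathbf e,\qquad F=(-u,p,pu),\qquad \mathbf e=(0,0,1).
\end{equation}

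When the initial datum $U_0$ has far-field states $U_\pm$, one expects the solution to approach the solution of the Riemann problem
\begin{equation}\label{riemann}
V_t+F(V)_x=0,\qquad U(0,x)=U_\pm\quad\text{for }\pm x>0 .
\end{equation}
The characteristic speeds are $\lambda_2=0$ and $\lambda_3=-\lambda_1=\sqrt{\gamma R\theta}/v$. In the absence of vacuum, the Riemann solution is made of a $1$-wave from $U_-$ to a state $U_*$, a contact discontinuity from $U_*$ to a state $U^*$, and a $3$-wave from $U^*$ to $U_+$. The states $U_*$ and $U^*$ share the velocity $u^*$ and the pressure $p^*$. Let $\cS\subset\{1,3\}$ be the set of families that carry a shock; the other outer waves are rarefactions, possibly trivial. We set
\[
\delta_1=|v_*-v_-|,\qquad \delta_2=|v^*-v_*|,\qquad \delta_3=|v_+-v^*|,\qquad \delta=\delta_1+\delta_2+\delta_3 .
\]

Radiation acts on the gas only as a bounded nonlocal source. To see this, introduce the radiative energy $n=\beta\theta^4-q_x/v$. The last equation of \eqref{main} becomes
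\begin{equation}\label{qn}
q_x=v(\beta\theta^4-n),\qquad n_x=-\alpha vq,
\end{equation}
that is, $(n\pm\sqrt\alpha q)_x=\mp\sqrt\alpha\,v\,(n\pm\sqrt\alpha q-\beta\theta^4)$. If $U(t,\cdot)$ takes values in a compact subset of $\mathcal U$, then \eqref{qn} has exactly one bounded solution. It is Lipschitz in $x$, and $n\pm\sqrt\alpha q$ are weighted averages of $\beta\theta^4$. In particular, $\inf\beta\theta^4\le n\le\sup\beta\theta^4$. The natural solutions of \eqref{main} are therefore discontinuous, as for the Euler system.

\begin{definition}
Let $K\subset\mathcal U$ be compact and let $U_0\colon\RR\to K$ be measurable. A measurable map $U\colon[0,T)\times\RR\to K$ is an entropy solution with datum $U_0$ if, with $q$ given by \eqref{qn}, the system \eqref{cons} and the inequality
\begin{equation}\label{entropy}
m\coloneqq s_t+\frac{q_x}{\theta}\ge0
\end{equation}
hold in the sense of distributions on $[0,T)\times\RR$, with the initial values $V(U_0)$ and $s(U_0)$.
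\end{definition}

The entropy production $m$ is then a nonnegative Radon measure. No bound on the variation and no trace property are required. Suprema and limits in $t$ are always taken outside a null set.

\subsection{Viscous Counterparts of Riemann Solutions}
We use the same elementary waves as Cheng and Eun \cite{CE}. If the $i$-wave is a rarefaction, then $\tilde U_i(x/t)$ is the centered rarefaction wave of \eqref{riemann}, and $\tilde q_i=0$. For the contact discontinuity, let $\Theta(x/\sqrt{1+t})$ be the self-similar solution of
\[
\Theta_t=\frac{4\beta(\gamma-1)p^*}{\alpha R^2\gamma}(\Theta^2\Theta_x)_x,\qquad \Theta(-\infty)=\theta_*,\quad\Theta(+\infty)=\theta^*,
\]
and define the viscous contact wave by
\begin{equation}\label{contact}
\tilde q_2=-\frac{4\beta p^*}{\alpha R}\Theta^2\Theta_x,\qquad
\tilde U_2=\Big(\frac{R\Theta}{p^*},\ u^*-\frac{\gamma-1}{\gamma p^*}\tilde q_2,\ \Theta\Big).
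\end{equation}
For $i\in\cS$, let $\sigma_i$ be the shock speed and let $(U^S_i,q^S_i)$ be the traveling wave profile of \eqref{main} that joins the end states of the shock. Given a shift $X_i$, we put $(\tilde U_i,\tilde q_i)=(U_i^S,q_i^S)(x-\sigma_it-X_i(t))$. The composite wave is
\begin{equation}\label{composite}
\tilde U=\tilde U_1+\tilde U_2+\tilde U_3-U_*-U^*,\qquad \tilde q=\tilde q_1+\tilde q_2+\tilde q_3 .
\end{equation}

\subsection{Main Results}
We measure the initial perturbation by
\[
E_0\coloneqq\sum_\pm\|U_0-U_\pm\|_{L^2(\RR_\pm)}^2 .
\]

\begin{theorem}\label{thm:large}
For every compact set $K\subset\mathcal U$ there are constants $\delta_0,C>0$ with the following property. Consider a Riemann solution, of any wave pattern, such that $U_\pm,U_*,U^*\in K$ and
\begin{equation}\label{weak}
\delta_j\le\delta_0\qquad\text{for } j\in\cS\cup\{2\}.
\end{equation}
Let $U$ be any entropy solution of \eqref{main} on $[0,\infty)\times\RR$ with values in $K$ and with $E_0<\infty$. Then there are Lipschitz shifts $X_i$, $i\in\cS$, such that
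\begin{equation}\label{stab}
\sup_{t>0}\|(U-\tilde U)(t)\|_{L^2}^2+\sum_{i\in\cS}\delta_i\int_0^\infty|\dot X_i|^2dt+m\big([0,\infty)\times\RR\big)\le C\big(E_0+\delta^{1/3}\big).
\end{equation}
Moreover, for every exponent $2<\mathsf p<\infty$,
\begin{equation}\label{conv}
\lim_{t\to\infty}\Big(\|(U-\tilde U)(t)\|_{L^{\mathsf p}}+\|(q-\tilde q)(t)\|_{L^\infty}+\sum_{i\in\cS}|\dot X_i(t)|\Big)=0 .
\end{equation}
\end{theorem}

The second theorem constructs such solutions and improves the convergence for them.

\begin{theorem}\label{thm:bv}
For every $U_-\in\mathcal U$ there is $\e_0>0$ such that the following holds whenever
\begin{equation}\label{small}
|U_+-U_-|+E_0^{1/2}+\sup_{x\in\RR}\mathrm{TV}\big(U_0;[x,x+1]\big)\le\e_0 .
\end{equation}
\begin{enumerate}
\item[(i)] The system \eqref{main} has a global entropy solution with datum $U_0$, whose variation on unit intervals is bounded uniformly in time. It satisfies \eqref{stab}, \eqref{conv}, and
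\begin{equation}\label{unif}
\lim_{t\to\infty}\|(U-\tilde U,q-\tilde q)(t)\|_{L^\infty}=0,\qquad
\int_0^\infty\|(U-\tilde U,q-\tilde q)(t)\|_{L^\infty}^4\,dt<\infty .
\end{equation}
\item[(ii)] If in addition $\partial_xU_0\in H^1(\RR)$ and $\|\partial_xU_0\|_{L^\infty}\le\e_0$, then $U_x\in C([0,\infty);H^1)$, and $U$ is the only entropy solution with datum $U_0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{CE} concerns the pattern $\cS=\{3\}$. It assumes that all three waves are weak and that $E_0$ and $\|\partial_xU_0\|_{H^1}$ are small. Its existence, uniqueness and convergence assertions are thus contained in Theorem \ref{thm:bv}, which also covers the remaining patterns, small $H^1$ perturbations, and discontinuous data such as the Riemann datum itself. Theorem \ref{thm:large} needs neither regularity nor smallness of the perturbation: $\delta_0$ and $C$ do not depend on $E_0$, and the oscillation of $U$ is limited only by $K$. No relation between $\delta_1,\delta_2,\delta_3$ is imposed.
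\end{remark}

\begin{remark}
Three restrictions remain. First, the shocks and the contact wave are weak, and $\delta_0$ depends on $K$. Second, Theorem \ref{thm:large} does not assert existence; bounded entropy solutions with general large data are not known to exist even for the full Euler system. Third, we do not prove uniqueness in Theorem \ref{thm:bv}(i), although Theorem \ref{thm:large} applies to every solution with values in $K$.
\end{remark}

Earlier work on the wave patterns of \eqref{main} deals with classical solutions. We refer to \cite{LCG,NPZ} for shocks, \cite{Lin} for rarefactions, \cite{WX} for contact waves, and \cite{Xie,FRX} for combinations of a contact wave with rarefactions and of two shocks. Cheng and Eun \cite{CE} combined a shock with the other waves by the method of $a$-contraction with shifts of Kang and Vasseur \cite{KV21}, following the treatment of the Navier--Stokes--Fourier system by Kang, Vasseur and Wang \cite{KVW}. The same method gives the stability of two shocks and a contact wave for that system \cite{HL}, of the generic pattern for an inviscid heat-conducting gas \cite{GLWX}, and of weak shocks for general viscous systems \cite{KMV}. For small $H^2$ perturbations in the Navier--Stokes--Fourier system, Chen \cite{Chen} obtained an $L^4$ time average of the type \eqref{unif}, as well as pointwise rates.

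For scalar radiating gas models, weak solutions can be handled by the $L^1$ contraction (see \cite{Serre}), which has no analogue for \eqref{main}. Colombo and Guerra \cite{CG} constructed $BV$ solutions of a radiating gas system locally in time. We know of no earlier result on the stability of radiative shocks of \eqref{main}, or of composite waves containing them, among discontinuous solutions.

\subsection{Main Difficulties and Ideas}
The $L^2$ estimate of \cite{CE} contains $\|(U-\bar U)_x\|_{L^2}^2$ on its right-hand side, where $\bar U$ is the smooth composite wave, and it is closed by $H^2$ estimates. For an entropy solution this term is infinite. We replace it by a nonlocal Dirichlet form $[U-\bar U]^2$, which behaves like $\dot H^1$ at low frequencies and like $L^2$ at high frequencies. Radiation controls this form for the temperature. A compensating functional in the spirit of Shizuta and Kawashima \cite{SK}, built on finite differences, transfers the control to $v$ and $u$ without any smallness assumption.

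Near a shock, large perturbations require the nonlinear Poincar\'e inequality of \cite{KV21}, which applies to $H^1$ functions and has precise constants. Cheng and Eun, using a structure from \cite{NPZ}, apply the linear inequality to a convolution of the temperature. We use the nonlinear counterpart of their variable, the perturbation of the radiative energy $n$, and correct it so that it absorbs the rough coefficient of the dissipation. As in \cite{KV22}, a one-sided bound on the shift velocities keeps the waves apart, however large the perturbation is.

The contact wave calls for a Gaussian-weighted estimate like that of Huang, Li and Matsumura \cite{HLM}. We prove one for entropy solutions in two stages. A crude bound first shows that the energy grows at most like $t^{1/10}$, and this makes the cubic errors integrable.

For Theorem \ref{thm:bv}, the radiative damping has rank one and does not directly decrease the total variation. We use Dafermos' redistribution of damping \cite{D06}, here with a compactly supported kernel and around the shifted composite wave, in a random choice scheme of the type of \cite{DH}. A localized Glimm functional bounds the variation by the $L^2$ norm, which Theorem \ref{thm:large} controls.

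\vspace{2mm}
Section \ref{sec:pre} collects the properties of the waves and the functional inequalities. In Section \ref{sec:proof}, we deduce the theorems from two propositions. These are proved in Sections \ref{sec:L2} and \ref{sec:BV}.

\vspace{2mm}
$\bullet$ \textbf{Notation:} We write $\|\cdot\|$ for the norm of $L^2(\RR)$, and
\[
\|f\|_{\ul}=\sup_x\int_x^{x+1}|f|,\qquad \|f\|_{BV_\ul}=\|f\|_\ul+\sup_x\mathrm{TV}(f;[x,x+1])\ \ge\ \|f\|_{L^\infty}.
\]
A prime on a wave denotes $\partial_x$. We may assume that $K$ is a closed box, and we fix a slightly larger box $K'\subset\mathcal U$. Parameters $\nu,\kappa,M,\Lambda,L,\delta_0$ will be chosen in this order, as functions of $K$. The constants $C,c>0$ never depend on $\delta_0$, on the wave strengths, on time or on the solution. In Sections \ref{sec:pre}, \ref{sec:shift} and \ref{sec:inter}--\ref{sec:lead}, they do not depend on $\kappa,M,\Lambda,L$ either.

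\section{Preliminaries}\label{sec:pre}
Let $L\ge1$ and $\tau\coloneqq t+L$. We define smooth waves $(U_j,q_j)$, with $U_j=(v_j,u_j,\theta_j)$, $j=1,2,3$.

\subsection{Approximate Rarefaction Waves and Viscous Contact Wave}
Suppose that the $i$-wave is a rarefaction whose speeds fill $[\lambda^l,\lambda^r]$. Let $\mathsf w$ solve $\mathsf w_t+\mathsf w\mathsf w_x=0$ with datum $\frac{\lambda^r+\lambda^l}2+\frac{\lambda^r-\lambda^l}2\tanh x$. We let $U_i(t,x)$ be the point of the rarefaction curve at which $\lambda_i=\mathsf w(\tau,x)$, and we set $q_i=-\beta(\theta_i^4)'/(\alpha v_i)$. We define $(U_2,q_2)$ by \eqref{contact}, with $1+t$ replaced by $\tau$.

\begin{lemma}[{\cite{MN}, \cite[Lemmas 2.1--2.3]{CE}}]\label{lem:RC}
A rarefaction wave $U_i$ solves the Euler system and satisfies $u_i'\ge0$,
\[
\|U_i'\|_{L^1}\le C\delta_i,\qquad \|U_i'\|_{L^\infty}+\|(U_i'',U_i''')\|_{L^1\cap L^\infty}\le C\min\{\delta_i,\tau^{-1}\},
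\]
and $|(U_i',U_i'',U_i''')|\le C\delta_i\exp(-2\operatorname{dist}(x,[\lambda^l\tau,\lambda^r\tau]))$. For some $c_1>0$, the contact wave satisfies
\[
|\partial_x^k(v_2,\theta_2)|+|\partial_x^{k-1}(u_2-u^*,q_2)|\le C\delta_2\tau^{-k/2}e^{-2c_1x^2/\tau},\qquad 1\le k\le4 .
\]
\end{lemma}
The rarefaction bounds come from the formula for $\mathsf w$ along characteristics and do not need $\delta_i$ to be small.

\subsection{Radiative Shock Waves}
We state the facts for a $3$-shock. A $1$-shock is its image under the symmetry $(x,u,q)\mapsto(-x,-u,-q)$. Set
\[
\sigma^*=\lambda_3(U^*),\qquad \br=\Big(1,-\sigma^*,-\frac{(\gamma-1)\theta^*}{v^*}\Big),\qquad A^*=\frac{\alpha R\gamma(\gamma+1)\sigma^*}{8\beta(\gamma-1)^2(\theta^*)^3}.
\]

\begin{lemma}[{\cite[Lemmas 2.4 and 2.5]{CE}}]\label{lem:S}
A sufficiently weak $3$-shock has a $C^4$ profile $(U^S,q^S)$. The function $y=(v^S-v^*)/\delta_3$, normalized by $y(0)=\frac12$, increases from $0$ to $1$, and
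\begin{gather*}
y'=A^*\delta_3\,y(1-y)(1+O(\delta_3))\le C\delta_3e^{-c\delta_3|x|},\qquad \sigma_3=\sigma^*+O(\delta_3),\\
(u^S)'=-\sigma_3(v^S)',\qquad (U^S)'=(\br+O(\delta_3))(v^S)',\\
|\partial_x^{k+1}U^S|+|\partial_x^kq^S|\le C\delta_3^k(v^S)',\qquad 0\le k\le3 .
\end{gather*}
\end{lemma}
The constants are uniform for $U^*\in K$, since $(v^*,\theta^*)$ may be included among the slow variables in the construction of \cite{CE} by Fenichel's theorem. For $i\in\cS$ we take $(U_i,q_i)=(\tilde U_i,\tilde q_i)$.

\subsection{Weighted Poincar\'e Inequality}
For functions on $(0,1)$ let $\cJ(f)=\int_0^1y(1-y)|f_y|^2dy$. This is the Dirichlet integral of the zonal function $f(\frac{1+x_3}2)$ on the unit sphere of $\RR^3$ with normalized area. Ladyzhenskaya's inequality on the sphere therefore gives
\begin{equation}\label{lady}
\int_0^1f^4dy\le C\int_0^1f^2dy\,\Big(\int_0^1f^2dy+\cJ(f)\Big).
\end{equation}

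\begin{lemma}[{\cite[Proposition 3.3]{KV21}}]\label{lem:KV}
For every $C_1>0$ there is $\nu\in(0,1)$ such that every $W$ with $\int_0^1W^2dy\le C_1$ and $\cJ(W)<\infty$ satisfies
\[
(1+\nu)\int_0^1W^2dy+\frac23\int_0^1W^3dy\le\frac1\nu\Big(\int_0^1(W^2+2W)\,dy\Big)^2+(1-\nu)\cJ(W).
\]
\end{lemma}

\subsection{A Nonlocal Dirichlet Form}
Let $\Delta_\ell f=f(\cdot+\ell)-f$, and
\[
f^\flat=\frac12\int_{-1}^1f(\cdot+\ell)\,d\ell,\qquad f^\sharp=f-f^\flat,\qquad \mathsf k(x)=\operatorname{sgn}(x)(1-|x|)_+ .
\]
Then $(\mathsf k*f)_x=2f^\sharp$, so that for $f_1,f_2\in L^2(\RR)$
\begin{equation}\label{form}
\form{f_1}{f_2}\coloneqq\frac12\int_{-1}^1\!\int_\RR\Delta_\ell f_1\,\Delta_\ell f_2\,dx\,d\ell=\int_\RR f_1\,(\mathsf k*f_2)_x\,dx .
\end{equation}
We put $[f]^2=\form ff$. The symbol of this form is $2(1-\sin\xi/\xi)$, which is comparable to $\min\{1,\xi^2\}$. Hence
\begin{equation}\label{semi}
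\|f^\flat_x\|+\|f^\sharp\|+\|\mathsf k*f\|\le C[f],\qquad [f]\le C\min\{\|f\|,\|f_x\|\},
\end{equation}
and consequently
\begin{equation}\label{GN}
\|f^\flat\|_{L^\infty}+\|f\|_\ul\le C\|f\|^{1/2}[f]^{1/2}.
\end{equation}
Finally, let $U,\bar U$ take values in $K'$, with $|\Delta_\ell\bar U|\le\mu$ for $|\ell|\le1$. A smooth function $G(U,\bar U)$ that vanishes for $U=\bar U$ has the form $\mathbf A(U,\bar U)(U-\bar U)$ with $\mathbf A$ Lipschitz. Taking differences gives the chain rule
\begin{equation}\label{chain}
[G(U,\bar U)]\le C[U-\bar U]+C\|\mu\,(U-\bar U)\| .
\end{equation}

\section{Proof of Theorems \ref{thm:large} and \ref{thm:bv}}\label{sec:proof}
We compare the solution with
\[
\bar U=U_1+U_2+U_3-U_*-U^*,\qquad \bar q=q_1+q_2+q_3,\qquad \bar n=\beta\bar\theta^4-\bar q_x/\bar v .
\]
For $L$ large and $\delta_0$ small, $\bar U$ takes values in $K'$, whatever the shifts are. We write $\bar p,\bar s,\bar V$ for the values of $p,s,V$ at $\bar U$. The perturbations are
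\begin{gather*}
w=(\phi,\psi,\chi)=U-\bar U,\qquad r=q-\bar q,\qquad \rho=n-\bar n,\\
P=p-\bar p,\qquad \varsigma=s-\bar s,\qquad B=\beta(\theta^4-\bar\theta^4),\qquad E(t)=\|w(t)\|^2 .
\end{gather*}
The composite wave satisfies
\begin{equation}\label{bar}
\bar v_t-\bar u_x=e_1,\quad \bar u_t+\bar p_x=e_2,\quad c_v\bar\theta_t+\bar p\bar u_x+\bar q_x=c_ve_3,\quad \bar n_x+\alpha\bar v\bar q=Q_3,
\end{equation}
where
\[
e=(e_1,e_2,e_3)=(0,Q_1,Q_2)-\sum_{i\in\cS}\dot X_iU_i' .
\]
These relations define the residual $Q=(Q_1,Q_2,Q_3)$, which depends on $X$ but not on $\dot X$. We also use
\begin{gather*}
\mu_j(t,x)=\sup_{|x'-x|\le1}\sum_{k=0}^2\big(|\partial_x^{k+1}U_j|+|\partial_x^kq_j|\big)(t,x'),\qquad \mu=\mu_1+\mu_2+\mu_3,\\
h(t)=\min\{\delta,(1+t)^{-1}\}.
\end{gather*}

\subsection{Construction of Shifts}\label{sec:shift}
With $\Phi(z)=z-1-\log z$, the relative entropy $\eta$ and the vector $\Xi=-\nabla_{\bar U}\eta$ are given by
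\[
\mathcal H=R\Phi\Big(\frac v{\bar v}\Big)+c_v\Phi\Big(\frac\theta{\bar\theta}\Big),\qquad
\eta=\bar\theta\mathcal H+\frac{\psi^2}2,\qquad
\Xi=\Big(\frac{\bar p\phi}{\bar v},\ \psi,\ \frac{c_v\chi}{\bar\theta}-\mathcal H\Big).
\]
We have $c|w|^2\le\eta\le C|w|^2$ and $|\Xi|\le C|w|$. For the shocks put $y_1=(v_1-v_*)/\delta_1$ and $y_3=(v_3-v^*)/\delta_3$. The weight is
\[
a=1+\Lambda\sum_{i\in\cS}\delta_iy_i,
\]
and $1\le a\le2$ once $2\Lambda\delta_0\le1$. We define the shifts by
\begin{equation}\label{shift}
\dot X_i=-\frac M{\delta_i}Y_i,\qquad Y_i=\int_\RR\big(a\,\Xi\cdot U_i'-\Lambda v_i'\eta\big)dx,\qquad X_1(0)=-\frac L{\delta_1},\quad X_3(0)=\frac L{\delta_3},
\end{equation}
for $i\in\cS$. The right-hand side is bounded, measurable in $t$ and Lipschitz in $X$, because $U$ is bounded and $U_i',U_i''$ are integrable. So \eqref{shift} has a unique Lipschitz solution.

Let $G_i=\int|v_i'||w|^2dx$ and $g=G_3/\delta_3$. The Cauchy--Schwarz inequality gives
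\begin{equation}\label{oneside}
Y_3/\delta_3\le C\sqrt g-c\Lambda g\le C/\Lambda ,
\end{equation}
and symmetrically $Y_1/\delta_1\ge-C/\Lambda$. Put $c_0=\frac13\min_K\lambda_3$. If $\Lambda/M$ is large, then $\dot X_3\ge-c_0$ and $\dot X_1\le c_0$. Therefore
\begin{equation}\label{adm}
X_3\ge L/\delta_3-c_0t,\qquad X_1\le-L/\delta_1+c_0t .
\end{equation}
We call $X=(X_i)_{i\in\cS}$ \emph{admissible at time $t$} if it satisfies \eqref{adm}.

\subsection{Main Propositions}
\begin{proposition}\label{prop:L2}
One can choose $M,\Lambda,L,\delta_0$, depending only on $K$, so that the following holds for the Riemann solutions of Theorem \ref{thm:large}. Let $0<T\le\infty$, and let $U$ be an entropy solution on $[0,T)$ with values in $K$ and with $E(0)<\infty$. Then
\begin{equation}\label{L2}
\sup_{t<T}E(t)+m\big([0,T)\times\RR\big)+\int_0^T\Big([w]^2+\|\mu w\|^2+\sum_{i\in\cS}\delta_i|\dot X_i|^2\Big)dt\le C\big(E(0)+\delta^{1/3}\big).
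\end{equation}
Moreover, $\frac d{dt}\int a\eta\,dx$ is bounded from above by a function in $L^1(0,T)$, and
\begin{equation}\label{rX}
\|r\|_{L^\infty}\le C(\|w\|_\ul+h),\qquad |\dot X_i|\le C\|w\|_\ul .
\end{equation}
\end{proposition}

In the next proposition, $K$ is a box centered at $U_-$, and $M,\Lambda,L$ are as above.

\begin{proposition}\label{prop:BV}
There are $b,C>0$, and for each $T>0$ there is $\e_T>0$, with the following property. Let $X^0$ be admissible at a time $t_0\ge0$, and let a datum at time $t_0$ satisfy $\delta+\|w(t_0)\|_{BV_\ul}\le\e_T$. Then there is an entropy solution on $[t_0,t_0+T]$ with this datum, which takes values in $K$ and is Lipschitz in time into $L^1_{\rm loc}$. If $X$ solves the equation in \eqref{shift} with $X(t_0)=X^0$, then
\begin{equation}\label{BV}
\|w(t)\|_{BV_\ul}\le Ce^{-b(t-t_0)}\|w(t_0)\|_{BV_\ul}+C\int_{t_0}^te^{-b(t-t')}\big(\|w(t')\|_\ul+h(t')\big)dt' .
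\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{thm:large}}
We first note that
\begin{equation}\label{tildebar}
\|\bar U-\tilde U\|_{L^1}\le C\delta,\qquad \|(\bar U-\tilde U,\bar q-\tilde q)\|_{L^\infty}\le C\,\frac{\log(2+t)}{1+t}.
\end{equation}
Indeed, a translation in time by at most $L$ changes the self-similar waves by no more than these amounts. It remains to compare $\mathsf w(\tau,\cdot)$ with the centered Burgers wave at time $\tau$. The $L^1$ bound is the $L^1$ contraction. If the characteristic through $(\tau,x)$ starts at $x_0$, the two waves differ at $x$ by at most $\min\{|x_0|/\tau,Ce^{-2|x_0|}\}$, which gives the $L^\infty$ bound.

A shock placed at distance $L/\delta_i$ from the origin differs from a step at the origin by $O(\delta_i^{1/2})$ in $L^2$. Hence $E(0)\le2E_0+C\delta$. Now \eqref{stab} follows from \eqref{L2} and \eqref{tildebar}.

Next we show that $[w(t)]\to0$. Let $t_k\to\infty$. By \eqref{L2} there are $t_k'<t_k$ such that $t_k-t_k'\to0$ and $([w]+\|\mu w\|)(t_k')\to0$. By Proposition \ref{prop:L2},
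\[
\int a\eta\,dx\Big|_{t_k}\le\int a\eta\,dx\Big|_{t_k'}+o(1).
\]
We have $\eta=\bar\theta\,\mathsf S(V|\bar V)$, where $\mathsf S=-s$ is uniformly convex in $V$ on compact sets and $\mathsf S(V|\bar V)=\mathsf S(V)-\mathsf S(\bar V)-\nabla\mathsf S(\bar V)\cdot(V-\bar V)$. Since $a_t$ and $\bar V_t$ are bounded in $L^1\cap L^\infty$, we may evaluate $a$ and $\bar V$ at time $t_k'$ on both sides. This yields
\[
c\|V(t_k)-V(t_k')\|^2\le-\int f_k\cdot\big(V(t_k)-V(t_k')\big)dx+o(1),\qquad f_k=a\bar\theta\big(\nabla\mathsf S(V)-\nabla\mathsf S(\bar V)\big)\big|_{t_k'} .
\]
The functions $f_k^\flat$ are bounded in $H^1$, and $V_t$ is bounded in $H^{-1}$ by \eqref{cons} and \eqref{ell} below. So $f_k^\flat$ contributes $O(t_k-t_k')$. Also $\|f_k^\sharp\|\to0$, by \eqref{semi}, \eqref{chain} and $|\Delta_\ell a|\le\Lambda\mu$. Thus $\|w(t_k)-w(t_k')\|\to0$, and so $[w(t_k)]\to0$.

By \eqref{semi} and \eqref{GN}, $\|w^\flat\|_{L^\infty}+\|w^\sharp\|+\|w\|_\ul\to0$. Both $w^\flat$ and $w^\sharp$ are bounded in $L^2\cap L^\infty$, so they tend to zero in $L^{\mathsf p}$. Together with \eqref{rX} and \eqref{tildebar}, this proves \eqref{conv}. \qed

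\subsection{Proof of Theorem \ref{thm:bv}}
By \eqref{small}, $\delta\le C\e_0$ and $\|w(0)\|+\|w(0)\|_{BV_\ul}\le C\e_0^{1/2}$. Fix $T$ so large that the constant in \eqref{BV} satisfies $C\le e^{bT/2}$. Suppose that $N\ge0$ applications of Proposition \ref{prop:BV} have produced an entropy solution on $[0,NT]$. Iterating \eqref{BV}, we get
\begin{equation}\label{BVglobal}
\|w(t)\|_{BV_\ul}\le Ce^{-bt/2}\|w(0)\|_{BV_\ul}+C\int_0^te^{-b(t-t')/2}\big(\|w\|_\ul+h\big)dt'
\end{equation}
for $t\le NT$, with $C$ independent of $N$. Proposition \ref{prop:L2} gives $\|w\|_\ul\le\|w\|\le C\e_0^{1/6}$. Hence $\delta+\|w(NT)\|_{BV_\ul}\le C\e_0^{1/6}\le\e_T$ for small $\e_0$, and $X(NT)$ is admissible. We can thus take another step, and the solution is global.

Theorem \ref{thm:large} applies to it. We saw that $\|w\|_\ul\to0$, and $\|w\|_\ul\in L^4(0,\infty)$ by \eqref{GN} and \eqref{L2}. By \eqref{BVglobal}, $\|w\|_{BV_\ul}$ has the same two properties. With \eqref{rX} and \eqref{tildebar}, this gives \eqref{unif} and proves (i). Part (ii) is proved in Section \ref{sec:classical}. \qed

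\section{Zeroth-Order Estimates}\label{sec:L2}
This section contains the proof of Proposition \ref{prop:L2}.

\subsection{Wave Interaction Estimates}\label{sec:inter}
Let $\Omega_1=(-\infty,-c_0\tau)$, $\Omega_2=[-c_0\tau,c_0\tau]$ and $\Omega_3=(c_0\tau,\infty)$. Let $\fg(t,\cdot)$ be the probability density proportional to $e^{-c_1x^2/\tau}$. By Lemmas \ref{lem:RC} and \ref{lem:S}, $\|\mu_j\|_{L^1}\le C\delta_j$ and
\begin{equation}\label{mu}
\begin{gathered}
\mu_i\le C|v_i'|\le C\delta_i^2\ \ \text{(shocks)},\qquad \mu_i\le C\min\{\delta_i,\tau^{-1}\}\ \ \text{(rarefactions)},\\
\mu_2+\tau^{1/2}(|u_2'|+|q_2'|)\le C\delta_2\fg .
\end{gathered}
\end{equation}
In particular $\|\mu\|_{L^\infty}\le C(\delta_0+L^{-1})$.

\begin{lemma}\label{lem:Q}
If $X$ is admissible at time $t$, then
\begin{gather}
\|\mu_j\|_{(L^1\cap L^\infty)(\RR\setminus\Omega_j)}+\|\bar U-U_j\|_{L^\infty(\Omega_j)}\le Ce^{-cL}h(t),\label{sep}\\
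\|Q\|_{L^1\cap L^\infty}+\|\partial_x(Q_1,Q_2)\|_{L^\infty}\le Ch(t).\label{Q}
\end{gather}
\end{lemma}
\begin{proof}
By \eqref{adm} and $|\sigma_i|\ge3c_0$, the center of an $i$-shock is at distance at least $L/(2\delta_i)+c_0t$ from $\RR\setminus\Omega_i$. The norm of $\mu_i$ in \eqref{sep} is thus at most $C\delta_ie^{-cL-c\delta_it}$. For the other waves it is at most $C\delta_je^{-c\tau}$. On $\Omega_j$, the difference $\bar U-U_j$ is a sum of integrals of $U_l'$, $l\ne j$, over half-lines disjoint from $\Omega_l$. This proves \eqref{sep}.

Up to constant factors, the residuals of the single waves are $q_i'$ and $(q_i'/v_i)'$ for a rarefaction, and $\partial_tu_2=-(u_2-u^*+xu_2')/(2\tau)$ and $(q_2'/v_2)'$ for the contact wave. A shock has none. They obey \eqref{Q} by Lemma \ref{lem:RC}. The remaining part of $Q$, and of $\partial_x(Q_1,Q_2)$, has the form $\mathsf R(\bar U,\bar q)-\sum_j\mathsf R(U_j,q_j)$. Here $\mathsf R$ is a smooth function of $(U,q)$ and its first two $x$-derivatives, which vanishes when $q$ and the derivatives vanish. On $\Omega_j$ this part is bounded by $C|\bar U-U_j|\mu+C\sum_{l\ne j}\mu_l$, and \eqref{sep} applies.
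\end{proof}

Subtracting the equations for $(\bar q,\bar n)$ from \eqref{qn}, we find
\begin{equation}\label{rrho}
r_x=v(B-\rho)+\phi\,\bar q_x/\bar v,\qquad \rho_x=-\alpha vr-\alpha\phi\bar q-Q_3 .
\end{equation}
Thus $(\rho\pm\sqrt\alpha r)_x=\mp\sqrt\alpha v(\rho\pm\sqrt\alpha r)+O(|w|+|Q_3|)$. Since $r$ and $\rho$ are bounded, there is $c_2>0$ such that
\begin{equation}\label{ell}
|r|+|\rho|\le Ce^{-c_2|\cdot|}*(|w|+|Q_3|).
\end{equation}
This gives the first bound in \eqref{rX}. The second follows from $|\dot X_i|\le CM\Lambda\delta_i^{-1}\int|v_i'||w|\,dx$ and $\|\mu_i\|_{L^1}\le C\delta_i$.

\subsection{Relative Entropy Method}
The next identity is the weak form of the one in \cite[proof of Lemma 4.4]{CE}. Put $\mathcal P=\bar p\,\big(\Phi(p/\bar p)+\gamma\Phi(v/\bar v)\big)\ge0$.

\begin{lemma}\label{lem:rel}
In the sense of distributions,
\begin{equation}\label{rel}
\eta_t+(P\psi)_x+\bar\theta m=-\frac\chi\theta r_x-\mathcal P\bar u_x+\Big(\frac{\chi^2}{\theta\bar\theta}-\frac{\mathcal H}{c_v}\Big)\bar q_x-\Xi\cdot e .
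\end{equation}
Moreover, $E$ is bounded on bounded time intervals.
\end{lemma}
\begin{proof}
The function $\eta=c_v\chi+\bar p\phi+\frac12\psi^2-\bar\theta\varsigma$ is affine in $(V,s)$, with Lipschitz coefficients. Hence \eqref{cons} and \eqref{entropy} give
\[
\eta_t+(P\psi)_x+\bar\theta m=-\frac\chi\theta q_x-\psi\bar p_x-P\bar u_x-\Xi\cdot\bar U_t .
\]
We insert \eqref{bar} and use $P+\bar p\,(\phi/\bar v-\chi/\bar\theta+\mathcal H/c_v)=\mathcal P$ to obtain \eqref{rel}.

By \eqref{rrho}, the right-hand side of \eqref{rel} is at most $C|w|(|w|+|\rho|+|e|)$, and $|P\psi|\le C\eta$. Test \eqref{rel} with $e^{-\epsilon|x|}$, $0<\epsilon<c_2/2$, and use \eqref{ell}:
\begin{equation}\label{gron}
\frac d{dt}\int e^{-\epsilon|x|}\eta\,dx\le C\int e^{-\epsilon|x|}\eta\,dx+C\|(e,Q_3)\|^2 .
\end{equation}
Gr\"onwall's lemma and the limit $\epsilon\to0$ give the last claim.
\end{proof}

We may now test \eqref{rel} with $a$. Let $\hat m$ be the projection of $m$ on the time axis; differential inequalities in $t$ are understood between measures. The rarefaction terms $-a\mathcal Pu_i'$ are nonpositive, and $|q_i'|\le C\delta_i|v_i'|$ for shocks. Using \eqref{shift} and \eqref{mu}, we get
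\begin{equation}\label{RHS}
\begin{aligned}
\frac d{dt}\int a\eta\,dx+c\hat m+\int a\frac\chi\theta r_x\,dx
&\le\sum_{i\in\cS}\Big(\mathcal B_i-\frac M{\delta_i}Y_i^2+C\delta_iG_i\Big)\\
&\quad+C\delta_2\cW+C\int\Big(|Q|+\sum_{i\in\{1,3\}\setminus\cS}|q_i'|\Big)|w|\,dx,
\end{aligned}
\end{equation}
where
\[
\mathcal B_i=\int v_i'\big(\Lambda(P\psi-\sigma_i\eta)+a\sigma_i\mathcal P\big)dx,\qquad \cW=\tau^{-1/2}\int\fg|w|^2dx .
\]

\subsection{Radiative Dissipation}
We introduce
\[
D_0=\|\rho_x\|^2+\|B-\rho\|^2,\qquad D=D_0+[w]^2,\qquad \cR=\|\mu w\|^2+h^2+\sum_{i\in\cS}\delta_i^3|\dot X_i|^2 .
\]
The quantity $\cR$ collects lower-order terms; for instance $\|e\|^2\le C\cR$. We have $[B]^2\le CD_0$ by \eqref{semi}. The argument for \eqref{chain}, in the single variable $\theta^4$, gives $[\chi]\le C[B]+C\|\mu w\|$. With \eqref{rrho} we conclude that
\begin{equation}\label{chir}
[\chi]^2+\|r\|^2\le C(D_0+\cR).
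\end{equation}

Let $\bar b=\beta\bar\theta^4$ and $\Psi(z)=1-(1+z)^{-1/4}$, so that $\chi/\theta=\Psi(B/\bar b)$. Since $\bar q_x$ is small, $1+\rho/\bar b=(n+\bar q_x/\bar v)/\bar b$ stays in a fixed compact subset of $\RR_+$. For a bounded Lipschitz weight $\tilde a\ge0$ define
\[
\mathsf d=\frac{\Psi'(\rho/\bar b)}{\alpha v\bar b},\qquad
\mathcal D(\tilde a)=\int\tilde a\Big(\mathsf d\rho_x^2+v\big(\Psi(B/\bar b)-\Psi(\rho/\bar b)\big)(B-\rho)\Big)dx .
\]
As $\Psi'>0$, both terms are nonnegative, $\mathcal D(a)\ge cD_0$, and $\mathcal D(\tilde a)\le C\|\tilde a\|_{L^\infty}D_0$.

\begin{lemma}\label{lem:rad}
For every such weight,
\[
\Big|\int\tilde a\frac\chi\theta r_x\,dx-\mathcal D(\tilde a)\Big|\le C\|\tilde a\|_{L^\infty}(D_0\cR)^{1/2}+C\|r\|\,\big\|(|\tilde a_x|+\tilde a\mu)\rho\big\| .
\]
\end{lemma}
\begin{proof}
Both $r$ and $\rho$ belong to $H^1$, so
\[
\int\tilde a\frac\chi\theta r_x\,dx=\int\tilde a\big(\Psi(B/\bar b)-\Psi(\rho/\bar b)\big)r_x\,dx-\int r\,\big(\tilde a\Psi(\rho/\bar b)\big)_x\,dx .
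\]
In the first integral we use the first equation of \eqref{rrho}. In the second, the derivatives that fall on $\tilde a$ or $\bar b$ give the last term of the lemma. When the derivative falls on $\rho$, we substitute $-r=(\rho_x+\alpha\phi\bar q+Q_3)/(\alpha v)$.
\end{proof}

The following lemma extends the dissipation to $v$ and $u$.

\begin{lemma}\label{lem:kaw}
There is a locally Lipschitz function $\mathcal A(t)$ with $|\mathcal A|\le CE$ and
\[
\frac{d\mathcal A}{dt}+c[w]^2\le C(D_0+\cR).
\]
\end{lemma}
\begin{proof}
The function $z=c_v\chi+\psi^2/2$ is affine in $V$. From \eqref{cons} and \eqref{bar},
\begin{equation}\label{pert}
\phi_t-\psi_x=-e_1,\qquad \psi_t+P_x=-e_2,\qquad z_t+(p\psi+r)_x=\psi\bar p_x-P\bar u_x-\psi e_2-c_ve_3 .
\end{equation}
The right-hand sides are $O(\cR^{1/2})$ in $L^2$. Convolution with $\mathsf k$ is antisymmetric and maps $L^2$ to $H^1$, so we may differentiate the two functionals below. By \eqref{form} and \eqref{semi},
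\begin{align*}
\frac d{dt}\int z\,(\mathsf k*\psi)\,dx&=\form{p\psi+r}\psi-\form zP+O(\cR^{1/2}[w]),\\
\frac d{dt}\int\psi\,(\mathsf k*\phi)\,dx&=\form P\phi+[\psi]^2+O(\cR^{1/2}[w]).
\end{align*}
Write $\Delta=\Delta_\ell$, $f_\ell=f(\cdot+\ell)$ and $\{f\}=(f+f_\ell)/2$. We have the exact identities
\begin{align*}
\Delta(p\psi)\Delta\psi-\Delta(\psi^2/2)\Delta P&=\{p\}(\Delta\psi)^2+\{\psi\}\Delta\bar p\,\Delta\psi,\\
v_\ell\,\Delta P&=-p\Delta\phi+R\Delta\chi-P\Delta\bar v-\phi_\ell\,\Delta\bar p ;
\end{align*}
the second one comes from $vP+\bar p\phi=R\chi$. Since $p,v\ge c$, these identities, \eqref{chain} and \eqref{chir} give
\begin{align*}
-\frac d{dt}\int z\,(\mathsf k*\psi)\,dx+c[\psi]^2&\le C(D_0+\cR)^{1/2}[w]+C(D_0+\cR),\\
\frac d{dt}\int\psi\,(\mathsf k*\phi)\,dx+c[\phi]^2&\le[\psi]^2+C(D_0+\cR)^{1/2}[w].
\end{align*}
Add a small multiple of the second line to the first, and apply \eqref{chir} and Young's inequality.
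\end{proof}

\subsection{Leading-Order Estimates}\label{sec:lead}
We now estimate the shock terms in \eqref{RHS}. Let $\RR_1=(-\infty,0)$ and $\RR_3=(0,\infty)$.

\begin{lemma}\label{lem:shock}
There are $\nu,c\in(0,1)$, depending only on $K$, with the following property. Given $\kappa\in(0,1)$, if $M$, $\Lambda$, $L$ and $1/\delta_0$ are chosen large enough in this order, then
\begin{equation}\label{shock}
\mathcal B_i+cG_i\le\frac M{2\delta_i}Y_i^2+(1-\nu)\int_{\RR_i}a\,\mathsf d\rho_x^2\,dx+\kappa D,\qquad i\in\cS .
\end{equation}
\end{lemma}
\begin{proof}
By symmetry we take $i=3$. We fix $t$ and use $y=y_3\in(0,1)$ as the space variable. In this proof, integrals without a differential and the norms $\|\cdot\|_2$ refer to $dy$. Put
\[
g=\int|w|^2=\frac{G_3}{\delta_3},\qquad d=\frac D{\delta_3},\qquad \fe=|\bar U-U^*|+(a-1)+\delta_3+\mathbf 1_{\{x<0\}} .
\]

\noindent\underline{\textbf{Step 1: Moments of $w$.}}
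The set $\RR\setminus\Omega_3$ has $dy$-measure at most $Ce^{-cL}$. By \eqref{sep}, $\|\fe\|_2\le C(\Lambda\delta_0+e^{-cL})$. We choose $L$ and $\delta_0$ so that $\delta_3\le\|\fe\|_2\le\Lambda^{-2}$. By Lemma \ref{lem:S}, $y'$ is comparable to $\delta_3y(1-y)$ and varies by a bounded factor on unit intervals. Hence \eqref{semi} gives
\begin{equation}\label{split}
\int\big(|w^\sharp|^2+|B-\rho|^2\big)\le C\delta_3^2d,\qquad \int|w^\flat|^2\le Cg,\qquad \cJ(w^\flat)+\cJ(\rho)\le Cd .
\end{equation}
By \eqref{lady}, $\int|w^\flat|^4\le Cg(g+d)$. As $w^\sharp$ and $\fe$ are bounded, H\"older's inequality yields
\begin{equation}\label{moments}
\begin{gathered}
\int|w|^4\le Cg(g+d)+C\delta_3^2d,\qquad \int|w|^3\le Cg(g+d)^{1/2}+C\delta_3^2d,\\
\int\fe|w|^2\le C\Lambda^{-2}(g+d).
\end{gathered}
\end{equation}

\noindent\underline{\textbf{Step 2: Expansions.}}
Taylor's formula on the compact set $K'$, with coefficients frozen at $U^*$, gives
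\begin{equation}\label{taylor}
\begin{aligned}
P\psi-\sigma_3\eta&=-\mathcal Q(w)+\mathcal C(w)+O(|w|^4+\fe|w|^2),\\
(\eta,\ a\sigma_3\mathcal P)&=(\eta_2(w),\ \mathcal P_2(w))+O(|w|^3+\fe|w|^2),\\
a\,\Xi\cdot U_3'/v_3'&=\mathcal L(w)+O(|w|^2+\fe|w|).
\end{aligned}
\end{equation}
Here $\mathcal C$ is a cubic form, $\eta_2$ and $\mathcal P_2$ are quadratic forms, $\mathcal L(w)=(p^*\phi-R\chi)/v^*-\sigma^*\psi$, and
\[
\mathcal Q(w)=\frac{\sigma^*p^*}{2v^*}\Big(\phi+\frac\psi{\sigma^*}\Big)^2+\frac{\sigma^*c_v}{2\theta^*}\Big(\chi-\frac{(\gamma-1)\theta^*}{v^*\sigma^*}\psi\Big)^2 .
\]
The kernel of $\mathcal Q$ is spanned by $\br$. For $\bar U=U^*$ and $w=v^*\xi\,\br$ we have $v/\bar v=1+\xi$ and $\theta/\bar\theta=1-(\gamma-1)\xi$, whence
\begin{gather*}
\eta=\gamma p^*v^*\Big(\xi^2+\frac{\gamma-2}3\xi^3\Big)+O(\xi^4),\qquad P\psi=\sigma^*\gamma p^*v^*(\xi^2-\xi^3)+O(\xi^4),\\
\mathcal P=\frac{\gamma(\gamma+1)}2p^*\xi^2+O(\xi^3).
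\end{gather*}
Since $\gamma p^*=(\sigma^*)^2v^*$, setting $b^*=(\gamma+1)(\sigma^*)^3/(2v^*)$ we obtain
\begin{equation}\label{coeff}
\eta_2(\br)=(\sigma^*)^2,\qquad \mathcal L(\br)=2(\sigma^*)^2,\qquad \mathcal P_2(\br)=b^*,\qquad \mathcal C(\br)=-\tfrac23b^* .
\end{equation}

\noindent\underline{\textbf{Step 3: Large perturbation or large dissipation.}}
From $\mathcal Q\ge0$, \eqref{moments} and \eqref{taylor}, for $\Lambda$ large,
\begin{equation}\label{crude}
\frac{\mathcal B_3}{\delta_3}+g\le C\Lambda g(g+d)^{1/2}+Cg+C\Lambda^{-1}d\le\frac\kappa2d+C_\kappa(\Lambda^2g^2+g).
\end{equation}
By \eqref{oneside}, there is $N\ge1$, depending only on $K$, such that $\Lambda^2g\ge N$ implies $|Y_3|/\delta_3\ge c\Lambda g$. In that case $g\le\Lambda^2g^2$, and \eqref{crude} implies \eqref{shock} as soon as $M\ge CC_\kappa$. If $\Lambda^2g\le N$ and $\Lambda^2d\ge N'\coloneqq2C_\kappa(N^2+N)/\kappa$, the right-hand side of \eqref{crude} is at most $\kappa d$, and \eqref{shock} holds again.

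From now on $\Lambda^2g\le N$ and $\Lambda^2d\le N'$. We write $C'$ for constants that depend on $K$ and $\kappa$ only. With $\varrho^2=g+d$, we deduce from \eqref{moments} that
\begin{equation}\label{small3}
\varrho\le C'\Lambda^{-1},\qquad \int|w|^4\le C\Lambda^{-2}\varrho^2,\qquad \int|w|^3\le C\Lambda^{-1}\varrho^2 .
\end{equation}

\noindent\underline{\textbf{Step 4: Choice of the scalar variable.}}
Let
\[
\varkappa=\frac{4\beta(\gamma-1)(\theta^*)^4}{v^*},\qquad \mathsf d^*=\frac1{4\alpha\beta v^*(\theta^*)^4},\qquad
\jmath=\mathbf 1_{\{x>0\}}\Big(\frac{a\,\mathsf d\,y'}{\mathsf d^*A^*\delta_3\,y(1-y)}\Big)^{1/2}.
\]
Put $\zeta^0=-\rho/\varkappa$, and define $\zeta$ by $\zeta_y=\jmath\,\zeta^0_y$ and $\zeta(\frac12)=\zeta^0(\frac12)$. Since $\varkappa^2\mathsf d^*A^*=b^*$, we have exactly
\begin{equation}\label{exact}
\frac1{\delta_3}\int_0^\infty a\,\mathsf d\rho_x^2\,dx=b^*\cJ(\zeta).
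\end{equation}
In particular $\cJ(\zeta)\le Cd$. Moreover $|\jmath-1|\le C(\fe+|w|+|B-\rho|)$, so $\|\jmath-1\|_2\le C'\Lambda^{-1}$. By the Cauchy--Schwarz inequality,
\[
|\zeta-\zeta^0|^2(y)\le\cJ(\zeta^0)\,\Big|\int_{1/2}^y\frac{(\jmath-1)^2}{\tilde y(1-\tilde y)}\,d\tilde y\Big| .
\]
Fubini's theorem then gives $\|\zeta-\zeta^0\|_2^2\le2\cJ(\zeta^0)\|\jmath-1\|_2^2\le C'\Lambda^{-2}\varrho^2$.

Let $w^\perp=w-\zeta\br$ and $\omega=\|w^\perp\|_2$. The third component of $w^\perp$ is
\[
w_3^\perp=\chi-\frac\rho{4\beta(\theta^*)^3}+O(|\zeta-\zeta^0|)=O\big(|B-\rho|+|w|^2+\fe|w|+|\zeta-\zeta^0|\big),
\]
so $\|w_3^\perp\|_2\le C'\Lambda^{-1}\varrho$. This has two consequences. First, $\mathcal Q(w)=\mathcal Q(w^\perp)$ and the third component of $\br$ is nonzero, so that
\begin{equation}\label{coerc}
\int\mathcal Q(w)\ge c\,\omega^2-C'\Lambda^{-2}\varrho^2 .
\end{equation}
Second, $\|\zeta\|_2\le C\sqrt g+C'\Lambda^{-1}\varrho$. For $\Lambda$ large, this and \eqref{lady} give
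\begin{equation}\label{zeta}
\|\zeta\|_2\le C\varrho,\qquad \int\zeta^4\le C'\Lambda^{-2}\varrho^2,\qquad \|\Lambda\zeta\|_2^2\le C_1\coloneqq(C\sqrt N+1)^2 .
\end{equation}
The constant $C_1$ depends only on $K$. We let $\nu$ be the corresponding constant of Lemma \ref{lem:KV}.

\noindent\underline{\textbf{Conclusion.}}
We replace $w$ by $\zeta\br$ in \eqref{taylor}. In the integral of a quadratic form this costs $C\omega\varrho$. In $\Lambda\int\mathcal C$ it costs $C\Lambda\omega\big(\int|w|^4+\int\zeta^4\big)^{1/2}\le C'\omega\varrho$. With $W=-\Lambda\zeta$, the relations \eqref{coeff}, \eqref{small3} and \eqref{coerc} yield
\begin{gather*}
\frac{\mathcal B_3}{\delta_3}\le-c\Lambda\omega^2+\frac{b^*}{\Lambda^2}\int\Big(W^2+\frac23W^3\Big)+C'\omega\varrho+C'\Lambda^{-1}\varrho^2,\\
\Big|\frac{Y_3}{\delta_3}+\frac{(\sigma^*)^2}\Lambda\int(W^2+2W)\Big|\le C'(\omega+\Lambda^{-1}\varrho).
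\end{gather*}
We apply Lemma \ref{lem:KV} to $W$, and use $C'\omega\varrho\le\frac c2\Lambda\omega^2+C'\Lambda^{-1}\varrho^2$:
\[
\frac{\mathcal B_3}{\delta_3}+\Big(\frac c2\Lambda-C'\Big)\omega^2+\nu b^*\|\zeta\|_2^2
\le\frac{2b^*}{\nu(\sigma^*)^4}\Big(\frac{Y_3}{\delta_3}\Big)^2+(1-\nu)b^*\cJ(\zeta)+\frac{C'}\Lambda(g+d).
\]
Since $g\le C(\omega^2+\|\zeta\|_2^2)$, this and \eqref{exact} give \eqref{shock} when $M\ge4b^*/(\nu(\sigma^*)^4)$ and $\Lambda$ is large.
\end{proof}

\subsection{Lower-Order Estimates}
We apply Lemma \ref{lem:rad} with $\tilde a=a$. We have $|a_x|\le\Lambda\mu$ and $|\rho|\le C|w|+|B-\rho|$, and $\Lambda\|\mu\|_{L^\infty}$ is as small as we wish once $L$ and $1/\delta_0$ are large. Thus \eqref{chir} gives
\[
\int a\frac\chi\theta r_x\,dx\ge\Big(1-\frac\nu2\Big)\mathcal D(a)-C\Lambda^2\cR .
\]
The factor of $|w|$ in the last integral of \eqref{RHS} is $O(h)$ in $L^1\cap L^2$. By \eqref{semi} and \eqref{GN}, that term is at most
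\[
Ch\big(\|w^\flat\|_{L^\infty}+\|w^\sharp\|\big)\le ChE^{1/4}[w]^{1/2}\le\kappa[w]^2+C_\kappa h^{4/3}(1+E).
\]
The half-lines $\RR_1$ and $\RR_3$ are disjoint. So Lemma \ref{lem:shock} turns \eqref{RHS} into
\begin{multline}\label{RHS2}
\frac d{dt}\int a\eta\,dx+c\hat m+\frac\nu2\mathcal D(a)+\sum_{i\in\cS}\Big(cG_i+\frac{\delta_i}{2M}|\dot X_i|^2\Big)\\
\le3\kappa D+C\Lambda^2\cR+C\delta_2\cW+C_\kappa h^{4/3}(1+E).
\end{multline}
Let $\mathcal F=\int a\eta\,dx+\epsilon_1\mathcal A$. If $\epsilon_1>0$ is small in terms of $K$, then $cE\le\mathcal F\le CE$. By Lemma \ref{lem:kaw}, \eqref{RHS2} then holds for $\mathcal F$ with $\frac\nu2\mathcal D(a)$ replaced by $c_3D$, where $c_3>0$ depends only on $K$. We fix $\kappa\le c_3/6$, and then $M,\Lambda,L$. From now on, constants may depend on these.

By \eqref{mu},
\[
\cR\le C\delta_0^2\sum_{i\in\cS}\big(G_i+\delta_i|\dot X_i|^2\big)+C\delta_2^2\cW+Ch^2(1+E).
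\]
Put $\cZ=D+\cR+\sum_{i\in\cS}(G_i+\delta_i|\dot X_i|^2)$. For small $\delta_0$ we arrive at
\[
\frac{d\mathcal F}{dt}+c(\hat m+\cZ)\le C\delta_2\cW+Ch^{4/3}(1+\mathcal F).
\]
Since $\int_0^\infty h^{4/3}dt\le C\delta^{1/3}\le C$, Gr\"onwall's lemma gives, with $E_*=E(0)+\delta^{1/3}$,
\begin{equation}\label{I}
I(t)\coloneqq\sup_{[0,t]}E+\hat m([0,t])+\int_0^t\cZ\,dt'\le CE_*+C\delta_2\int_0^t\cW\,dt' .
\end{equation}

\subsection{Proof of Proposition \ref{prop:L2}}
It remains to control the contribution of the contact wave.

\begin{lemma}\label{lem:W}
If $\delta_0$ is small enough, then $\int_0^t\cW\,dt'\le C(I(t)+E_*)$.
\end{lemma}
\begin{proof}
Write $\langle f\rangle=\int\fg f\,dx$. As $(v,\theta)\mapsto(p,s)$ is a diffeomorphism,
\[
\cW\le C\tau^{-1/2}\langle\varsigma^2+\psi^2+P^2\rangle .
\]

\noindent\underline{\textbf{Step 1: A crude bound.}}
Since $w$ is bounded, $\cW\le C\min\{\tau^{-1/2},E/\tau\}$. Let $\tau_1=\max\{L,E_*^2\}$ and $t_1=\tau_1-L$. The first bound shows that the times $t'\le t_1$ contribute at most $CE_*$ to $\int\cW\,dt'$. So we may assume $t>t_1$. If $\delta_0$ is small, the second bound, \eqref{I} and Gr\"onwall's lemma give
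\begin{equation}\label{tenth}
E\le I\le CE_*(\tau/\tau_1)^{1/10}\qquad\text{for }\tau\ge\tau_1 .
\end{equation}

\noindent\underline{\textbf{Step 2: The entropy.}}
Let $S=\langle\varsigma\rangle$. By \eqref{chain}, $[\varsigma]^2\le C\cZ$. The Gaussian Poincar\'e inequality for $\varsigma^\flat$ gives
\begin{equation}\label{gauss}
\langle|\varsigma-S|^2\rangle\le C\tau\langle|\varsigma^\flat_x|^2\rangle+C\langle|\varsigma^\sharp|^2\rangle\le C\tau^{1/2}\cZ .
\end{equation}
By \eqref{entropy} and \eqref{bar}, with $\tilde a=\fg/\bar\theta$,
\[
\frac{dS}{dt}=\langle m\rangle+\int\fg_t(\varsigma-S)\,dx+\int\tilde a_xr\,dx+\int\tilde a\frac\chi\theta r_x\,dx+\int\tilde a\Big(\frac\chi\theta\bar q_x-\bar pe_1-c_ve_3\Big)dx .
\]
We have $|\fg_t|\le C\tau^{-1}(1+x^2/\tau)\fg$, so the first integral is $O(\tau^{-3/4}\cZ^{1/2})$ by \eqref{gauss}. Next, $\mu\le C\tau^{-1/2}$ on $\Omega_2$ and $\fg$ is exponentially small outside $\Omega_2$. Hence $\||\tilde a_x|+\tilde a\mu\|\le C\tau^{-3/4}$. As $\rho$ is bounded, Lemma \ref{lem:rad} shows that the second and third integrals are $O(\tau^{-1/2}\cZ+\tau^{-3/4}\cZ^{1/2})$. Finally, $\dot X$ is bounded, and $\langle|Q|+\mu_1+\mu_3\rangle\le C\tau^{-1/2}h$ by Lemma \ref{lem:Q}. By \eqref{mu}, the last integral is then $O(\tau^{-1/2}h+\delta_2\tau^{-3/4}\cW^{1/2})$. Altogether,
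\[
\Big|\frac{dS}{dt}\Big|\le C\tau^{-1/2}(\hat m+\cZ+h)+C\tau^{-3/4}(\cZ+\delta_2^2\cW)^{1/2}.
\]
We write $\tau^{-1/2}=\frac d{dt}(2\tau^{1/2})$ and integrate by parts. Using $|S|\le C$ and $\tau^{1/2}S^2\le CE$, we get
\[
\int_0^t\tau^{-1/2}S^2dt'\le CI(t)+C\int_0^t\tau^{-1/4}|S|\,\big(\tau^{1/2}h^2+\cZ+\delta_2^2\cW\big)^{1/2}dt' .
\]
Since $\tau^{1/2}h^2\le Ch^{4/3}$, Young's inequality and \eqref{gauss} yield
\begin{equation}\label{Wentropy}
\int_0^t\tau^{-1/2}\langle\varsigma^2\rangle\,dt'\le C(I(t)+E_*)+C\delta_2^2\int_0^t\cW\,dt' .
\end{equation}

\noindent\underline{\textbf{Step 3: The acoustic components.}}
The pressure of $U_2$ is $p^*$. So by \eqref{mu} and Lemma \ref{lem:Q},
\[
|\bar p-p^*|+|\bar p_x|+|\bar u_x|\le C\tau^{-1}\quad\text{and}\quad|\bar v_x|\le C(\delta_2\fg+\tau^{-1})\quad\text{on }\Omega_2,\qquad \|e\|_{L^2(\Omega_2)}\le Ch .
\]
Let $\Pi=(\gamma-1)z-p^*\phi=vP+\frac{\gamma-1}2\psi^2+(\bar p-p^*)\phi$. By \eqref{pert},
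\[
\Pi_t+(\gamma p^*\psi+N_1)_x=f,\qquad N_1=(\gamma-1)\big((p-p^*)\psi+r\big),\qquad \|f\|_{L^2(\Omega_2)}\le C(h+\tau^{-1}E^{1/2}).
\]
Let $\Gamma=\Gamma_0(x/\tau)\int_0^x\fg$, where $\Gamma_0$ is a smooth cutoff supported in $[-c_0/2,c_0/2]$ and equal to $1$ near $0$. As $L$ is large, the unit neighborhood of $\operatorname{supp}\Gamma$ lies in $\Omega_2$. We have $|\Gamma|\le C$ and $|\Gamma_t|+|\Gamma_x-\fg|\le C/\tau$. For small $\delta_2$, both $\Gamma_x$ and $(\Gamma\bar v)_x$ are therefore at least $c\fg-C/\tau$.

Set $J=\int\Gamma\Pi^\flat\psi^\flat dx$ and $N_2=\Pi^\flat-\bar vP^\flat$. Then $|J|\le CE$ and
\begin{align*}
\frac{dJ}{dt}&=\frac12\int\big(\gamma p^*\Gamma_x(\psi^\flat)^2+(\Gamma\bar v)_x(P^\flat)^2\big)dx
+\int\big((\Gamma\psi^\flat)_xN_1^\flat-\Gamma P_x^\flat N_2\big)dx\\
&\quad+\int\big(\Gamma_t\Pi^\flat\psi^\flat+\Gamma f^\flat\psi^\flat-\Gamma e_2^\flat\Pi^\flat\big)dx .
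\end{align*}
Let $\cZ_1=\cZ+E/\tau$. By \eqref{semi}--\eqref{chain}, $\|(\Gamma\psi^\flat)_x\|+\|P^\flat_x\|+\|(\psi^\sharp,P^\sharp)\|\le C\cZ_1^{1/2}$, and
\[
\|(N_1^\flat,N_2)\|_{L^2(\operatorname{supp}\Gamma)}\le C\big(\|w\|_{L^4}^2+\tau^{-1/2}E^{1/2}+\|r\|\big)\le C\big(E^{3/4}\cZ_1^{1/4}+\cZ_1^{1/2}\big).
\]
Since $hE^{1/2}\le\tau h^2+E/\tau$, it follows that
\[
c\langle\psi^2+P^2\rangle\le\frac{dJ}{dt}+C\big(\cZ_1+\tau h^2+E^{3/4}\cZ_1^{3/4}\big).
\]
We multiply by $\tau^{-1/2}$ and integrate over $[t_1,t]$. All terms on the right except the last give at most $C(I(t)+E_*)$. For the last one, Young's inequality gives
\[
\tau^{-1/2}E^{3/4}\cZ_1^{3/4}\le(\tau_1/\tau)^{1/6}(\cZ+E/\tau)+\tau_1^{-1/2}\tau^{-3/2}E^3 .
\]
By \eqref{tenth}, the integral of the right-hand side is at most $I(t)+CE_*+CE_*^3/\tau_1$, and $\tau_1\ge E_*^2$. Thus
\[
\int_{t_1}^t\tau^{-1/2}\langle\psi^2+P^2\rangle\,dt'\le C(I(t)+E_*).
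\]
We add \eqref{Wentropy} and absorb its last term.
\end{proof}

For small $\delta_0$, \eqref{I} and Lemma \ref{lem:W} give $I(t)+\int_0^t\cW\,dt'\le CE_*$ for all $t<T$. This implies \eqref{L2}, and it shows that the right-hand side of \eqref{RHS2} is integrable. The bounds \eqref{rX} were proved in Section \ref{sec:inter}. The proof of Proposition \ref{prop:L2} is complete. \qed

\section{Total Variation Estimates}\label{sec:BV}
We prove Proposition \ref{prop:BV} and then Theorem \ref{thm:bv}(ii). In this section, $n,k,l$ are grid indices, and the letters $\kappa,\omega,\sigma,\varrho,S$ are given new meanings.

\subsection{Redistribution of Damping}
Let $\cV=V-\bar V$ and $\mathsf F=F(V)-F(\bar V)$. The norms of $\cV$ and $w$ in Proposition \ref{prop:BV} are equivalent. By \eqref{bar}, the system \eqref{cons} is equivalent to
\begin{equation}\label{Veq}
\cV_t+\mathsf F_x=S\coloneqq-r_x\mathbf e-(e_1,\ e_2,\ c_ve_3+\bar ue_2).
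\end{equation}
Let $V_-=V(U_-)$ and $\mathsf A=F'(V_-)$. By \eqref{rrho}, the principal local part of $S$ is $-vB\mathbf e$. Let $-\mathsf B\cV$ be its linearization at $V_-$. In the variables $(v,u,\theta)$, the matrix $\mathsf B$ is $\hat b=4\beta v_-\theta_-^3/c_v$ times the projection on the $\theta$-axis, and the eigenvectors of $\mathsf A$ are
\[
\br_{1,3}=\big(1,\pm\lambda_3(U_-),-(\gamma-1)\theta_-/v_-\big),\qquad \br_2=(1,0,\theta_-/v_-).
\]
We have $(0,0,1)=\frac{v_-}{\gamma\theta_-}\big(\br_2-\frac12\br_1-\frac12\br_3\big)$. From now on we use a basis of eigenvectors of $\mathsf A$, in which the diagonal part of $\mathsf B$ is therefore
\[
\mathsf B_d=\hat b\,\operatorname{diag}\Big(\frac{\gamma-1}{2\gamma},\frac1\gamma,\frac{\gamma-1}{2\gamma}\Big).
\]
Let $2b>0$ be its smallest entry. Vectors are measured in the $\ell^1$ norm. The matrix $\mathsf N$ with entries $\mathsf N_{ii}=0$ and $\mathsf N_{ij}=\mathsf B_{ij}/(\lambda_i-\lambda_j)(U_-)$ satisfies
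\begin{equation}\label{comm}
\mathsf A\mathsf N-\mathsf N\mathsf A=\mathsf B-\mathsf B_d .
\end{equation}

Fix $\kappa=\min\{1,\ c_2/2,\ b/(8\lambda_3(U_-))\}$. For $\xi\in\RR$ let
\[
\omega_\xi(x)=e^{-\kappa|x-\xi|},\qquad \|f\|_\xi=\int\omega_\xi|f|\,dx,\qquad |f|_\xi=\int\omega_\xi\,|df| .
\]
Then $\sup_\xi(\|f\|_\xi+|f|_\xi)$ is equivalent to $\|f\|_{BV_\ul}$. Define $\cT f=\frac12\mathsf N\,\mathsf k(\cdot/\ell)*f$. We fix $\ell>0$ so small that $\cT$ has norm at most $\frac12$ for $\|\cdot\|_{L^\infty}$, $\|\cdot\|_\xi$ and $|\cdot|_\xi$. If $f^\ell$ denotes the average of $f$ over $[x-\ell,x+\ell]$, then
\begin{equation}\label{T}
(\cT f)_x=\mathsf N(f-f^\ell),\qquad |\cT f|_\xi+|f^\ell|_\xi\le C\|f\|_\xi,\qquad \|\cT f\|_{L^\infty}\le C\|f\|_\ul .
\end{equation}

The new unknown is $H=(\mathrm{Id}+\cT)\cV$. A triple $(t,X,H)$ determines $\cV$, $V$, $r$, $\rho$, the function
\[
Z\coloneqq V-H=\bar V-(\mathrm{Id}+\cT)^{-1}\cT H,
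\]
and the right-hand side $\cX=(-MY_i/\delta_i)_{i\in\cS}$ of \eqref{shift}. It also determines $S$, once $\dot X$ is replaced by $\cX$. Applying $\mathrm{Id}+\cT$ to \eqref{Veq}, we obtain the equivalent system
\begin{equation}\label{Heq}
H_t+F(H+Z)_x-F'(H+Z)Z_x=\cG,\qquad \dot X=\cX,
\end{equation}
where
\[
\cG=\big(F'(\bar V)-F'(V)\big)\bar V_x+F'(V)\mathsf N(\cV-\cV^\ell)-\mathsf N(\mathsf F-\mathsf F^\ell)+(\mathrm{Id}+\cT)S .
\]
The maps $Z,\cX,\cG$ are continuous in $(t,X)$ and under bounded $L^1_{\rm loc}$ convergence of $H$.

\begin{lemma}\label{lem:G}
Let $X$ be admissible at time $t$, and let $\delta+\|H\|_{L^\infty}\le\epsilon$ with $\epsilon$ small. Put $\mathsf f_\xi=\|H\|_\xi+|\cX|+h(t)$. Then
\[
|\cX|+\|(Z_x,\cG)\|_{L^\infty}\le C\epsilon,\qquad \|\cG\|_\xi\le C\mathsf f_\xi,\qquad |\cG+\mathsf B_dH|_\xi\le C\epsilon|H|_\xi+C\mathsf f_\xi .
\]
If $H$ is Lipschitz, then also $\|(\cG+\mathsf B_dH)_x\|_{L^\infty}\le C\epsilon(\|H_x\|_{L^\infty}+1)$.
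\end{lemma}
\begin{proof}
We have $|\bar V-V_-|+\mu\le C\delta$. From \eqref{rX} and \eqref{Q}--\eqref{ell},
\[
|\cX|+\|(\rho,\rho_x,S)\|_{L^\infty}\le C\epsilon,\qquad \|(\rho,\rho_x,S)\|_\xi\le C\mathsf f_\xi,\qquad \|e\|_{W^{1,\infty}}\le C(h+|\cX|).
\]
This gives the first two claims. By \eqref{comm}, the terms that are linear and local in $\cV$ cancel:
\begin{align*}
\cG+\mathsf B_dH&=\big(F'(\bar V)-F'(V)\big)\bar V_x+\big(F'(V)-\mathsf A\big)\mathsf N(\cV-\cV^\ell)-\mathsf N(\mathsf F-\mathsf A\cV)\\
&\quad+(\mathsf B\cV-vB\mathbf e)+(v\rho-\phi\bar q_x/\bar v)\mathbf e\\
&\quad+\mathsf N\mathsf F^\ell-\mathsf A\mathsf N\cV^\ell+\cT S+\mathsf B_d\cT\cV-(e_1,\ e_2,\ c_ve_3+\bar ue_2).
\end{align*}
The variation of the first two lines is at most $C\epsilon|d\cV|+C(|\cV|+|\cV^\ell|+|\cV^\ell_x|+|\rho|+|\rho_x|)\,dx$. The last line is bounded by $C\mathsf f_\xi$ in $|\cdot|_\xi$ because of \eqref{T}, and its derivative is $O(\epsilon)$ in $L^\infty$. The last two claims follow.
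\end{proof}

\subsection{The Random Choice Scheme}
We recall the standard facts on the Riemann problem near $V_-$; see \cite{Glimm} and \cite[Chapters 9 and 13]{Dbook}. Let $\Sigma(V_l,V_r)\in\RR^3$ be the vector of wave strengths. It is positive and additive on rarefactions, and we normalize it so that
\[
\Sigma(V_l,V_r)=\mathsf M(V_l,V_r)(V_r-V_l),\qquad \mathsf M\text{ Lipschitz},\qquad \mathsf M(V_-,V_-)=\mathrm{Id}.
\]
Let $\cI(\sigma,\sigma')=\sum|\sigma_i||\sigma_j'|$, where the sum runs over the approaching pairs: $i>j$, or $i=j\ne2$ and $\min\{\sigma_i,\sigma_i'\}<0$. The function $\cI$ is subadditive in each argument, and additive for summands whose components have the same signs. Glimm's interaction estimate reads
\begin{equation}\label{glimm}
|\Sigma(V_l,V_r)-\Sigma(V_l,V_m)-\Sigma(V_m,V_r)|\le C\,\cI\big(\Sigma(V_l,V_m),\Sigma(V_m,V_r)\big).
\end{equation}

Let $\Delta x=2\lambda_3(U_-)\Delta t$, $x_k=k\Delta x$ and $t_n=t_0+n\Delta t$. Let $\vartheta_n$ be independent and uniformly distributed in $(-1,1)$. At step $n$ we have a shift $X^n$ and a function $H^n$, equal to a constant $H_k^n$ on each cell $(x_{k-1},x_{k+1})$ with $k+n$ odd. We start from $X^0$ and the cell averages of $H(t_0)$. Let $Z^n_k$ be the value of $Z(t_n,X^n,H^n)$ at $x_k$.

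For $k+n$ even, we define $V^\Delta$ on the rectangle $[t_n,t_{n+1})\times(x_{k-1},x_{k+1})$ as the solution of the Euler Riemann problem with states $H^n_{k-1}+Z_k^n$ and $H^n_{k+1}+Z^n_k$. Let $\sigma_k^n$ be its vector of strengths. On $(x_{k-1},x_{k+1})$ we set
\[
\tilde H^n_k=V^\Delta(t_{n+1}-,x_k+\vartheta_n\Delta x)-Z^n_k,\qquad H^{n+1}_k=\tilde H_k^n+\Delta t\,\cG^n_k,
\]
and we put $X^{n+1}=X^n+\Delta t\,\cX^n$. Here $\cG^n$, $\cX^n$ and $\mathsf f^n_\xi$ are evaluated at $(t_n,X^n,\tilde H^n)$, and $\cG_k^n$ is the cell average of $\cG^n$. By \eqref{oneside}, $X^n$ is admissible at time $t_n$.

\subsection{The Localized Glimm Functional}
For constants $C_2,\epsilon_2>0$ define
\begin{gather*}
\mathsf L^n_\xi=\sum_k\omega_\xi(x_k)|\sigma^n_k|,\qquad
\mathsf Q^n_\xi=\sum_{k<l}\omega_\xi(x_k)e^{-2\kappa|x_k-x_l|}\,\cI(\sigma_k^n,\sigma_l^n),\\
\Upsilon^n_\xi=\mathsf L^n_\xi+C_2\mathsf Q^n_\xi+\epsilon_2\|H^n\|_\xi .
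\end{gather*}
The weight in $\mathsf Q^n_\xi$ satisfies
\begin{equation}\label{pairweight}
\omega_\xi(x_k)e^{-2\kappa|x_k-x_l|}\le\min\{\omega_\xi(x_k),\omega_\xi(x_l)\}\,e^{-\kappa|x_k-x_l|}.
\end{equation}
In particular $\mathsf Q^n_\xi\le\mathsf L^n_\xi\sup_{\xi'}\mathsf L^n_{\xi'}$. Thus, as long as $\|H^n\|_{BV_\ul}$ is small, $\Upsilon_\xi^n$ is equivalent to $|H^n|_\xi+\|H^n\|_\xi$.

\begin{lemma}\label{lem:glimm}
There are $C_2,\epsilon_2,\epsilon>0$ with the following property. If $\Delta t$ is small and $\delta+\sup_\xi\Upsilon^n_\xi\le\epsilon$, then step $n+1$ is defined, and
\begin{equation}\label{Ups}
\Upsilon^{n+1}_\xi\le(1-b\Delta t)\Upsilon_\xi^n+C\Delta t\,\mathsf f^n_\xi\qquad\text{for all }\xi\in\RR .
\end{equation}
\end{lemma}
\begin{proof}
Put $\epsilon'=\epsilon/\epsilon_2$, where $\epsilon_2\le1$, so that $\delta+\|H^n\|_{BV_\ul}\le C\epsilon'$. We have $|\tilde H^n|_\xi\le C\mathsf L_\xi^n$ and $\|\tilde H^n-H^n\|_\xi\le C\Delta t\,\mathsf L^n_\xi$. By Lemma \ref{lem:G}, $\|H^{n+1}\|_{BV_\ul}\le C\epsilon'$ and
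\begin{equation}\label{Lip}
\|H^{n+1}-H^n\|_\xi\le C\Delta t\,(\mathsf L^n_\xi+\mathsf f^n_\xi).
\end{equation}
The derivatives of $\bar V$ in $t$, $x$ and $X$ are $O(\delta)$. Hence \eqref{T}, \eqref{Lip} and Lemma \ref{lem:G} give
\begin{equation}\label{Z}
|Z^{n+1}_k-Z^n_{k\pm1}|\le C\epsilon'\Delta t .
\end{equation}

Let $k+n$ be odd. Let $\sigma_k^-$ be the part of the fan $\sigma^n_{k-1}$ that lies to the right of its sampling point, and let $\sigma^+_k$ be the part of $\sigma^n_{k+1}$ that lies to the left of its sampling point. Thus
\[
\sigma_k^-=\Sigma(\tilde H^n_{k-1}+Z^n_{k-1},H^n_k+Z^n_{k-1}),\qquad \sigma_k^+=\Sigma(H^n_k+Z^n_{k+1},\tilde H^n_{k+1}+Z^n_{k+1}).
\]
By \eqref{Z}, replacing $Z^n_{k\pm1}$ by $Z_k^{n+1}$ changes $\sigma^\pm_k$ by $O(\epsilon'\Delta t|\sigma^\pm_k|)$. After this replacement we apply \eqref{glimm}. Then we add the source. With $\hat\cG=\cG^n+\mathsf B_d\tilde H^n$,
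\[
H^{n+1}_{k+1}-H^{n+1}_{k-1}=(\mathrm{Id}-\Delta t\,\mathsf B_d)(\tilde H^n_{k+1}-\tilde H^n_{k-1})+\Delta t\,(\hat\cG_{k+1}-\hat\cG_{k-1}).
\]
The matrix $\mathsf M=\mathrm{Id}+O(\epsilon')$ changes by $O(\epsilon'\Delta t)$ in this last operation. Therefore
\begin{gather*}
\sigma^{n+1}_k=(\mathrm{Id}-\Delta t\,\mathsf B_d)(\sigma^-_k+\sigma^+_k)+\varrho_k,\\
|\varrho_k|\le C\cI(\sigma_k^-,\sigma_k^+)+C\Delta t\big(\epsilon'(|\sigma^-_k|+|\sigma^+_k|)+|\hat\cG_{k+1}-\hat\cG_{k-1}|\big).
\end{gather*}
Let $\mathsf I=\sum_k\omega_\xi(x_k)\cI(\sigma^-_k,\sigma^+_k)$ and $\mathsf E=\sum_k\omega_\xi(x_k)|\varrho_k|$. By Lemma \ref{lem:G},
\[
\mathsf E\le C_3\mathsf I+C\Delta t\,(\epsilon'\mathsf L^n_\xi+\mathsf f^n_\xi).
\]

Each old fan splits, without cancellation, into two parts which do not approach each other and which move by $\Delta x$. Parts of distinct fans keep their order, except for the pairs $(\sigma_k^-,\sigma_k^+)$, which merge and drop out of $\mathsf Q$. The motion changes the weights in $\mathsf L$ and $\mathsf Q$ by factors of at most $e^{\kappa\Delta x}$ and $e^{5\kappa\Delta x}$. The diagonal matrix $\mathrm{Id}-\Delta t\,\mathsf B_d$ does not increase $\cI$. Using \eqref{pairweight} for the terms that contain $\varrho$, we find
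\[
\mathsf L_\xi^{n+1}\le(1-2b\Delta t)e^{\kappa\Delta x}\mathsf L^n_\xi+\mathsf E,\qquad
\mathsf Q^{n+1}_\xi\le e^{5\kappa\Delta x}\mathsf Q^n_\xi-\mathsf I+C\epsilon'\mathsf E .
\]
Recall that $\kappa\Delta x\le b\Delta t/4$ and $\mathsf Q^n_\xi\le\epsilon'\mathsf L^n_\xi$. We take $C_2=2C_3$. We then choose $\epsilon_2$ so that $C\epsilon_2\le b/4$ for the constant in \eqref{Lip}, and finally $\epsilon'$ small. The terms with $\mathsf I$ have a nonpositive sum, and adding the three inequalities gives \eqref{Ups}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:BV}}
We have $\mathsf f^n_\xi\le C(\delta+\sup_{\xi'}\Upsilon^n_{\xi'})$. By Lemma \ref{lem:glimm} and induction, $\delta+\sup_\xi\Upsilon^n_\xi\le Ce^{CT}\e_T\le\epsilon$ up to time $t_0+T$, provided that $\e_T$ is small. In view of \eqref{Lip}, Helly's theorem gives, for every sequence $(\vartheta_n)$, a subsequence of $\Delta x=2^{-j}$ along which the approximations converge. The limit $H$ is attained in $L^1_{\rm loc}$ for each $t$, and it is Lipschitz in time into $L^1_{\rm loc}$. The shifts converge uniformly to a solution of $\dot X=\cX$. The function $Z^\Delta$, equal to $Z^n_k$ on each rectangle, converges to $Z=Z(t,X,H)$, and $V^\Delta\to V=H+Z$.

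We check consistency. Let $(\mathsf h,\mathsf j)$ be one of the pairs $(\pm V_i,\pm F_i)$ or $(-s,0)$, so that $\mathsf j'=\mathsf h'F'$. Let $\varphi\ge0$ be a test function. Inside the rectangles, $\mathsf h(V^\Delta)_t+\mathsf j(V^\Delta)_x\le0$. Across a vertical side, $\mathsf j(V^\Delta)$ jumps by $\mathsf j'(V^\Delta)(Z^n_{k+2}-Z^n_k)+O(\Delta x^2)$. Across the top of a rectangle, $\mathsf h(V^\Delta)$ jumps by
\[
\Big(\mathsf h(\tilde H^n_k+Z_k^n)-\mathsf h\big(V^\Delta(t_{n+1}-,x)\big)\Big)+\mathsf h'(\tilde H^n_k+Z^n_k)\big(\Delta t\,\cG^n_k+Z^{n+1}_{k\pm1}-Z^n_k\big)+O(\Delta x^2).
\]
The first bracket is the sampling error. We freeze $\varphi$ at the cell centers, which costs $O(\Delta x)$ in total because the variation is locally bounded. The sampling error of step $n$ is then $O(\Delta x)$, and its expectation given $\vartheta_0,\dots,\vartheta_{n-1}$ is zero. So the sum over $n$ has second moment $O(\Delta x)$. Hence it tends to zero almost surely, simultaneously for a countable dense set of test functions. We fix such a sequence $(\vartheta_n)$.

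By \eqref{Z}, the difference quotients of $Z^\Delta$ are bounded, and they converge weakly-$*$ to $Z_t$ and $Z_x$. The other factors converge in $L^1_{\rm loc}$. In the limit we obtain
\[
\mathsf h(V)_t+\mathsf j(V)_x\le\mathsf h'(V)\big(\cG+Z_t+F'(V)Z_x\big).
\]
The pairs $(\pm V_i,\pm F_i)$ give \eqref{Heq}. Since $\mathrm{Id}+\cT$ is invertible on $L^\infty$ and commutes with mollification, \eqref{Veq} follows. Thus \eqref{cons} holds and $\cG+Z_t+F'(V)Z_x=-q_x\mathbf e$. As $s'(V)\mathbf e=1/\theta$, the pair $(-s,0)$ gives \eqref{entropy}.

Finally, we iterate \eqref{Ups} and pass to the limit for fixed $\xi$. We use lower semicontinuity on the left and dominated convergence in $\mathsf f_\xi$:
\[
|H(t)|_\xi+\|H(t)\|_\xi\le Ce^{-b(t-t_0)}\|H(t_0)\|_{BV_\ul}+C\int_{t_0}^te^{-b(t-t')}\,\mathsf f_\xi(t')\,dt' .
\]
Since $\mathsf f_\xi\le C(\|w\|_\ul+h)$, the supremum over $\xi$ gives \eqref{BV}. \qed

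\subsection{Proof of Theorem \ref{thm:bv}(ii)}\label{sec:classical}
By the local theory \cite[Proposition 3.1]{CE}, there is a classical solution with $U_x\in C([0,T^*);H^1)$ on a maximal interval $[0,T^*)$. The derivation of \eqref{ell}--\eqref{gron} remains valid when $(\bar U,\bar q)$ is this solution, with $e=0$ and $Q_3=0$. So every entropy solution with datum $U_0$ coincides with it on $[0,T^*)$. In particular the solution of part (i) does, and $\delta+\|H\|_{L^\infty}\le\epsilon\coloneqq C\e_0^{1/6}$ there.

For this solution \eqref{Heq} reads $H_t+F'(V)H_x=\cG$. Let $l_i(V)$ be left eigenvectors of $F'(V)$ that form the dual basis at $V_-$, and let $\mathsf y_i=l_i(V)H_x$. We have $|V_t|+|V_x|\le C(|H_x|+\epsilon)$. Differentiating the equation and using the last claim of Lemma \ref{lem:G}, we get
\[
\big|\partial_t\mathsf y_i+\lambda_i\partial_x\mathsf y_i+(\mathsf B_d)_{ii}\,\mathsf y_i\big|\le C\big(\epsilon+\|H_x\|_{L^\infty}\big)\|H_x\|_{L^\infty}+C\epsilon .
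\]
Initially $\|H_x\|_{L^\infty}\le C\epsilon$. Integration along characteristics and a continuity argument give $\|H_x\|_{L^\infty}\le C\epsilon$ on $[0,T^*)$. Thus $U$ is uniformly Lipschitz, and \eqref{qn} implies $\|q\|_{H^3}\le C\|U_x\|_{H^1}$. The usual energy estimate for symmetrizable hyperbolic systems now bounds the $H^2$ norm of the perturbation by $Ce^{Ct}$. Hence $T^*=\infty$, which proves both the regularity and the uniqueness. \qed

\end{document}
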